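# A Short Proof of the Secrecy Degrees of Freedom Region of MIMO Broadcast Channels with Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Kobayashi, Piantanida and Shamai determined the secrecy degrees of freedom (SDoF) region of the two-user Gaussian MIMO broadcast channel with confidential messages and delayed channel state information at the transmitter (CSIT). We give a simpler proof that covers all antenna configurations, and the wiretap channel, at once. The time slots are arranged in a square grid. What one receiver hears is repeated along the rows, and what the other hears is repeated along the columns. Masking a message and supplying its missing equations then become the same operation, and the analysis reduces to showing that one linear system has exactly one solution. Existence gives secrecy, and uniqueness gives decodability. The converse is a single chain of entropy inequalities.

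## I. Introduction

A transmitter with $m$ antennas has one message for receiver A, with $n_A$ antennas, and another for receiver B, with $n_B$ antennas. Each message must remain hidden from the other receiver. The received signals are

$$
y_t=H_tx_t+e_{A,t},\qquad z_t=G_tx_t+e_{B,t},\qquad t=1,\dots,n,
$$

where the noise entries are i.i.d. $\mathcal{CN}(0,1)$ and the input has average power at most $P$. The matrices $H_t$ and $G_t$ are drawn afresh in every slot and reach the transmitter one slot late. This is the broadcast channel with confidential messages (BCC). Without B's message it is the wiretap channel.

Maddah-Ali and Tse [2] discovered that such outdated knowledge increases the degrees of freedom, because it lets the transmitter resend overheard signals. Vaze and Varanasi [3] found the two-user MIMO region without secrecy. Yang, Kobayashi, Piantanida and Shamai combined resending with artificial noise [4]. They obtained the SDoF region first for single-antenna receivers [5] and then in general [1]. Later work treats X channels [6], [7], eavesdroppers that supply no CSIT [8], and alternating CSIT with single-antenna receivers [9].

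The proof in [1] analyzes a one-slot scheme, a three-phase scheme and a four-phase scheme. For each multiphase scheme it evaluates the ranks of block matrices, once for the rate and again for the leakage. The MIMO extensions [6]–[8] also proceed by such rank evaluations, and we know of no proof of the general region that avoids them.

Our observation is that the four phases of [1] are the four blocks of a square grid, and that one rule describes them all. A single short lemma about one row of the grid (Lemma 3) then replaces all the rank evaluations. It shows that the eavesdropper's signal depends on the data only through a shift of the artificial noise. Consequently an ordinary channel code suffices, and no wiretap code is needed.

Several ingredients are borrowed. Our scheme is a particular form of the artificial noise alignment of [1], with the same phase lengths. Exchanging the time and antenna indices when resending a signal appears, for the masking step, in [8]. The converse uses the inequalities of [1], arranged so that no case distinction or max–min problem remains. Lemma 1 is proved by the decreasing-increments argument of [3], in place of the induction in [1]. The contribution here is the grid and the derivation of both secrecy and decodability from the same lemma.

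Section II fixes the model and two preliminary facts. Section III states the theorems, Section IV proves them, and Section V concludes.

## II. Notations, Definitions, and Assumptions

### A. Notations

Throughout,

$$
N=n_A+n_B,\qquad M=\min\{m,N\},\qquad a=\min\{m,n_A\},\qquad b=\min\{m,n_B\},
$$

so that $\max\{a,b\}\le M\le a+b$. Logarithms are in base 2. Superscripts denote sequences, and $Y=y^n$, $Z=z^n$. We write $f\mathrel{\dot\le}g$ if

$$
\limsup_{P\to\infty}\ \limsup_{n\to\infty}\ \frac{f-g}{n\log P}\le 0,
$$

and $f\doteq g$ if this holds in both directions.

### B. Assumptions and Definitions

The *state* $S_t$ is the $N\times m$ matrix obtained by stacking $H_t$ on $G_t$. Its rows $s_{1,t},\dots,s_{N,t}$ are the *channel vectors*.

**Assumption 1 (delayed CSIT).** In slot $t$ every terminal knows $S^{t-1}$. In addition, A knows $H_t$ and B knows $G_t$.

**Assumption 2 (channel symmetry).** The channel vectors are i.i.d. over antennas and time and are independent of the noise. The state has rank $M$ almost surely, and $\mathbb E\log(1+\|s_{1,1}\|^2)<\infty$.

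The moment condition is tacit in [1]. Without it, Gaussian inputs have infinite mutual information, and the bound on $h(Y)$ used there fails. We need it only for the converse.

**Definition 1 (code and SDoF region).** The messages $W_A,W_B$ are independent and uniform on sets of sizes $2^{nR_A},2^{nR_B}$. The input $x_t$ is a function of the messages, of private randomness, and of $S^{t-1}$. Each receiver decodes from its outputs and the states it knows. A pair $(d_A,d_B)$ is *achievable* if there are codes, indexed by $n$ and $P$, such that:

- $\liminf_{P}\liminf_{n}R_i/\log P\ge d_i$ for $i=A,B$;
- both error probabilities $\epsilon_i$ satisfy $\lim_P\limsup_n\epsilon_i=0$;
- $I(W_A;Z,S^n)\doteq0$ and $I(W_B;Y,S^n)\doteq0$.

The *SDoF region* is the set of achievable pairs.

Our converse needs only $\frac1n\sum_t\mathbb E\|x_t\|^2\le P$, while our codes satisfy $\|x_t\|^2\le P$ in every slot. The results therefore hold whether the power constraint is imposed in expectation or almost surely.

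### C. Preliminaries

We use only textbook information theory [10], including Shannon's theorem that every rate below the capacity of a discrete memoryless channel is attainable with vanishing error probability.

Under Assumption 2, *any $M$ channel vectors are almost surely linearly independent*. Indeed, a subspace of dimension less than $M$ has probability zero, since otherwise all $N$ vectors would lie in it with positive probability.

In Lemma 1 and in the converse, all entropies and mutual informations are conditioned on $S^n$. Differential entropies of outputs are nonnegative, because conditioning further on the inputs leaves only noise, of entropy $\log\pi e>0$ per antenna.

**Lemma 1 (entropy per antenna).** For any code and $U\in\{W_A,W_B\}$,

$$
h(Y)\mathrel{\dot\le}an\log P,\qquad h(Y,Z\mid U)\mathrel{\dot\le}\frac Ma\,h(Y\mid U).
$$

The same holds with $(Y,a)$ and $(Z,b)$ exchanged.

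The proof is in the Appendix.

**Lemma 2 (general position).** There is a constant $m\times M$ matrix $Q$ of operator norm at most 1 with the following property. Almost surely, for every $k\le M$, any $k$ rows of $S_tQ$ restricted to the first $k$ columns form an invertible matrix.

*Proof.* For almost every $S_t$, each of these finitely many determinants is a nonzero polynomial in $Q$, and so is nonzero for Lebesgue-almost every $Q$. By Fubini's theorem some $Q$ works for almost every $S_t$. Rescale it. ∎

## III. Main Results

### A. Wiretap Channel

**Theorem 1 ([1, Theorem 1]).** The optimal SDoF of the wiretap channel with delayed CSIT is

$$
d_s(n_A,n_B,m)=\frac{aM(M-b)}{ab+M(M-b)}.
$$

This formula contains the four cases listed in [1]:

| Range | $m\le n_B$ | $n_B<m\le n_A$ | $\max\{n_A,n_B\}<m\le N$ | $m>N$ |
|---|---|---|---|---|
| $d_s$ | $0$ | $m-n_B$ | $\dfrac{n_Am(m-n_B)}{n_An_B+m(m-n_B)}$ | $\dfrac{n_A(n_A+n_B)}{n_A+2n_B}$ |

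### B. Broadcast Channel with Confidential Messages

**Theorem 2 ([1, Theorem 3]).** For all $m,n_A,n_B$, the SDoF region of the BCC with delayed CSIT consists of the nonnegative pairs satisfying

$$
\big(ab+M(M-b)\big)\,d_A+a(M-b)\,d_B\le aM(M-b),\tag{1}
$$

$$
b(M-a)\,d_A+\big(ab+M(M-a)\big)\,d_B\le bM(M-a).\tag{2}
$$

For $m>\max\{n_A,n_B\}$, dividing by the right sides gives the form in [1]:

$$
\frac{d_A}{d_s(n_A,n_B,m)}+\frac{d_B}{M}\le1,\qquad \frac{d_A}{M}+\frac{d_B}{d_s(n_B,n_A,m)}\le1.
$$

For $m\le n_A$ the inequalities reduce to $d_B=0$ and $d_A\le\max\{m-n_B,0\}$. The case $m\le n_B$ is symmetric. In every case the region is the convex hull of the origin and the points

$$
\big(d_s(n_A,n_B,m),\,0\big),\qquad\big(0,\,d_s(n_B,n_A,m)\big),\qquad\Big(\frac{a(M-b)}{M},\,\frac{b(M-a)}{M}\Big).\tag{3}
$$

Indeed, the last point satisfies (1) and (2) with equality, and both values of $d_s$ are less than $M$.

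To see where the proof comes from, take $m=2$ and $n_A=n_B=1$. Write the four-slot scheme of [1] as a square, with $\bar y,\bar z$ denoting noiseless outputs, $u$ artificial noise, and $v_A,v_B$ data:

| | column 1 | column 2 |
|---|---|---|
| row 1 | $u$ | $v_A+[\bar y(1,1),\,0]^{\mathsf T}$ |
| row 2 | $v_B+[\bar z(1,1),\,0]^{\mathsf T}$ | $[\bar y(2,1)+\bar z(1,2),\,0]^{\mathsf T}$ |

Both rows repeat A's signal from left to right. In the first row this hides $v_A$ from B, and in the second it delivers $v_B$ to B. The columns do the same with the receivers exchanged.

## IV. Proofs of Theorems 1 and 2

### A. Converse

Fano's inequality and Lemma 1 give $(1-\epsilon_A)nR_A\le1+h(Y)\mathrel{\dot\le}an\log P$. Hence $\epsilon_A nR_A\doteq0$, and Fano's inequality gives $H(W_A\mid Y)\doteq0$. Likewise $H(W_B\mid Z)\doteq0$.

By secrecy, $H(W_A\mid Z,W_B)\ge H(W_A\mid Z)-H(W_B\mid Z)\doteq nR_A$. Since $Y$ reveals $W_A$, Lemma 1 now gives

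$$
nR_A\mathrel{\dot\le}I(W_A;Y\mid Z,W_B)\le h(Y,Z\mid W_B)-h(Z\mid W_B)\mathrel{\dot\le}\frac{M-b}{b}\,h(Z\mid W_B).\tag{4}
$$

Next,

$$
\begin{aligned}
an\log P\mathrel{\dot\ge}h(Y)&\doteq nR_A+h(Y\mid W_A)&&\text{(A decodes)}\\
&\mathrel{\dot\ge}nR_A+\tfrac aM\,h(Z\mid W_A)&&\text{(Lemma 1)}\\
&\doteq nR_A+\tfrac aM\,h(Z)&&\text{(secrecy)}\\
&\doteq nR_A+\tfrac aM\big(nR_B+h(Z\mid W_B)\big)&&\text{(B decodes).}
\end{aligned}
$$

Multiplying by $M(M-b)$ and substituting (4) yields (1). Exchanging the receivers yields (2). The converse of Theorem 1 is the case $R_B=0$.

*Remark.* The rank assumption enters Lemma 1 when $m<N$. Contrary to a footnote in [1], it cannot be dropped from the converse. Take $m=n_A=n_B=1$ with gains uniform on $\{0,1\}$. Random symbols heard only by A then provide a one-time pad, as for erasure channels [11], so the SDoF is positive although $d_s=0$.

### B. Achievability

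By time sharing, it suffices to achieve the points (3).

**1) Normalization.** The transmitter sends $Qx$, where from now on $x\in\mathbb C^M$. Receiver A uses $a$ antennas and receiver B uses $b$. Each output is divided by the norm of its channel vector. The resulting noiseless outputs

$$
\bar y=\bar Hx\in\mathbb C^a,\qquad \bar z=\bar Gx\in\mathbb C^b
$$

have channel vectors of norm at most 1, in the general position of Lemma 2. The law of the rescaled noise does not depend on $P$. The transmitter can compute $\bar y$ and $\bar z$ for every past slot.

Unused antennas do not affect secrecy. If $n_B>b$, then $b=M$ and the scheme below sends no data to A. The same holds with the receivers exchanged.

**2) The grid.** A block consists of $M^2$ slots $(r,c)$, $1\le r,c\le M$, sent row by row. Each slot is assigned a fresh vector $v(r,c)\in\mathbb C^M$:

| | $c\le b$ | $c>b$ |
|---|---|---|
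| $r\le a$ | artificial noise $u$ | data $v_A$ |
| $r>a$ | data $v_B$ | $0$ |

Here $u,v_A,v_B$ denote the stacked vectors of their regions, of dimensions $abM$, $aM(M-b)$ and $bM(M-a)$. The input is

$$
x(r,c)=v(r,c)+\underbrace{\begin{bmatrix}\bar y_{c-b}(r,1)\\ \vdots\\ \bar y_{c-b}(r,b)\\ 0_{M-b}\end{bmatrix}}_{\text{A-echo, only if }c>b}+\underbrace{\begin{bmatrix}\bar z_{r-a}(1,c)\\ \vdots\\ \bar z_{r-a}(a,c)\\ 0_{M-a}\end{bmatrix}}_{\text{B-echo, only if }r>a}.\tag{5}
$$

Subscripts on $\bar y$ and $\bar z$ are antenna indices. They are in range because $M-b\le a$ and $M-a\le b$. Only earlier slots are used.

For fixed states, all noiseless signals are linear in $(u,v_A,v_B)$. The rule is unchanged if we transpose the grid and exchange the receivers. We fix states in general position, and say that a receiver is *silenced* in a slot if its noiseless output there is zero.

**Lemma 3 (silencing).** Consider one row with its B-echoes omitted. Whatever its last $M-b$ fresh vectors are, exactly one choice of its first $b$ fresh vectors silences B throughout the row.

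Symmetrically, consider one column with its A-echoes omitted. Whatever its last $M-a$ fresh vectors are, exactly one choice of its first $a$ fresh vectors silences A throughout the column.

*Proof.* In slot $(r,b+l)$, the first $b$ columns of $\bar G$ form an invertible matrix. Silencing B in this slot is therefore equivalent to prescribing the A-echo, that is, the numbers $\bar y_l(r,1),\dots,\bar y_l(r,b)$.

Silencing B throughout the row thus amounts to prescribing, in each slot $(r,j)$ with $j\le b$, the $M-b$ outputs $\bar y_1,\dots,\bar y_{M-b}$ and the $b$ outputs $\bar z=0$. These are $M$ independent linear equations in $x(r,j)=v(r,j)\in\mathbb C^M$. ∎

**3) Uniqueness gives decodability.** Suppose that $\bar y=0$ throughout the block. Then all A-echoes vanish. In a column $c>b$ the last $M-a$ fresh vectors are zero, so by uniqueness the first $a$ are zero too. Hence $\bar y=0$ implies $v_A=0$. By linearity, there is a matrix $D$, depending only on the states, such that

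$$
v_A=D\bar y\qquad\text{for all }(u,v_A,v_B).\tag{6}
$$

**4) Existence gives secrecy.** The rows $r\le a$ carry no B-echoes. Given $v_A$, Lemma 3 provides a value of $u$ that silences B in all these rows. It is the solution of a nonsingular linear system, so it equals $-Lv_A$ for a matrix $L$ depending only on the states.

With this $u$ all B-echoes vanish. If also $v_B=0$, nothing at all is sent in the rows $r>a$. Thus $\bar z(-Lv_A,v_A,0)=0$ throughout the block, and by linearity

$$
\bar z(u,v_A,v_B)=\bar z(u+Lv_A,\,0,\,v_B).\tag{7}
$$

The counterparts of (6) and (7) for $v_B$ follow by symmetry.

**5) The shortened grid.** To serve A alone, skip the $b(M-a)$ slots of $v_B$ and treat their inputs and outputs as zero. The columns $c>b$ and the rows $r\le a$ are intact, so Steps 3 and 4 apply verbatim. The block now has $M^2-b(M-a)=ab+M(M-b)$ slots.

**6) Coding.** It remains to turn (6) and (7) into a code that carries $K\log P+o(\log P)$ secret bits per block, where $K=\dim v_A$.

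*Power.* Keep every fresh entry in the disc of radius $\rho=\kappa\sqrt P$. The channel vectors have norm at most 1 and echoes are nested at most twice, so a small constant $\kappa=\kappa(M)>0$ ensures $\|x\|^2\le P$.

Draw the entries of $u$ independently and uniformly from this disc, afresh in every block. Take the data entries from the set $\mathcal V$ of points of the lattice $(\log P)\,\mathbb Z[i]$ in the disc. Then $\log|\mathcal V|=\log P+o(\log P)$. One idle slot after the last block lets both receivers learn all the relevant states.

*Reliability.* Applying $D$ to its noisy outputs, A obtains $v_A+\nu$. The vector $\nu$ is a function of the states and the thermal noise alone. It is therefore i.i.d. over blocks and independent of the fresh symbols, and its law does not depend on $P$.

Rounding to the nearest point of $\mathcal V^K$ gives a discrete memoryless channel whose error probability is at most

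$$
\eta=\Pr\{\|\nu\|\ge\tfrac12\log P\},
$$

which tends to 0 as $P\to\infty$. By Fano's inequality, its capacity is at least

$$
(1-\eta)K\log|\mathcal V|-1=K\log P+o(\log P).
$$

Encode $W_A$ across the blocks with any reliable code for this channel whose rate is within one bit of this bound. Encode $W_B$ in the same way.

*Leakage.* Index the blocks by $j$, and put $\tilde u_j=u_j+L_jv_{A,j}$. By (7), $Z$ is a function of the $\tilde u_j$, the states, $W_B$ and the thermal noise. The last two are independent of $(W_A,(u_j)_j,S^n)$, and the $u_j$ are independent of one another. Hence

$$
I(W_A;Z,S^n)\le I\big(W_A;(\tilde u_j)_j\mid S^n\big)\le\sum_j I(v_{A,j};\tilde u_j\mid S^n).
$$

Fix the states, and let $\|L\|_\infty$ denote the largest absolute row sum of $L$. The vector $u_j$ is uniform on a product of $abM$ discs of radius $\rho$. The vector $\tilde u_j$ lies in the product of the discs of radius $(1+\|L_j\|_\infty)\rho$. Therefore

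$$
I(v_{A,j};\tilde u_j)=h(\tilde u_j)-h(u_j)\le 2abM\log(1+\|L_j\|_\infty).
$$

This mutual information is also at most $K\log|\mathcal V|$. Averaging over the states bounds the leakage per block by

$$
\mathbb E\min\big\{2abM\log(1+\|L\|_\infty),\ K\log|\mathcal V|\big\}.
$$

After division by $\log P$, the integrand is bounded and tends to zero almost surely. The leakage per block is thus $o(\log P)$, as required. The same argument protects $W_B$.

**7) Counting.** The full grid carries $aM(M-b)$ symbols to A and $bM(M-a)$ symbols to B in $M^2$ slots. This is the last point of (3). The shortened grid carries $aM(M-b)$ symbols to A in $ab+M(M-b)$ slots, which is the first point and completes the proof of Theorem 1. Its transpose gives the second point and completes the proof of Theorem 2. ∎

## V. Conclusions and Perspectives

The achievability of the SDoF region in [1] rests on one fact: repeating one receiver's signals along a row makes the other receiver's observation an invertible function of the row's first $b$ fresh vectors. If those vectors are data, the receiver decodes them. If they are artificial noise, they hide the rest of the row. It would be interesting to know whether grids of higher dimension give good schemes for more than two receivers.

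## Appendix: Proof of Lemma 1

Write the outputs of slot $t$ as $\omega_{k,t}=s_{k,t}x_t+e_{k,t}$, $k=1,\dots,N$, with A's antennas first. Let $\omega_t^k=(\omega_{1,t},\dots,\omega_{k,t})$ and $p_t=\mathbb E\|x_t\|^2$. Define

$$
\gamma_k=\sum_t h(\omega_{k,t}\mid\omega_t^{k-1},S_t),\qquad \delta_k=\sum_t h(\omega_{k,t}\mid\omega_t^{k-1},y^{t-1},z^{t-1},U,S^t).
$$

Then $0\le\delta_k\le\gamma_k$. Conditioning on future states as well would change nothing, since they are independent of everything up to slot $t$.

*Bounding $\gamma_k$.* The input $x_t$ is independent of $S_t$. Given $S_t$, the second moment of $\omega_{k,t}$ is therefore at most $1+p_t\|s_{k,t}\|^2$.

If $k>m$, then almost surely $s_{k,t}=\sum_{j\le m}\lambda_js_{j,t}$ for a unique vector $\lambda$. In that case $\omega_{k,t}-\sum_{j\le m}\lambda_j\omega_{j,t}$ is pure noise, of variance $1+\|\lambda\|^2$. For $k\le m$, set $\|\lambda\|=\infty$.

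The Gaussian maximum-entropy bound, followed by Jensen's inequality in $p_t$, gives

$$
\gamma_k\le n\log\pi e+n\,\mathbb E\log\big(1+\min\{P\|s_{k,1}\|^2,\ \|\lambda\|^2\}\big).
$$

Divided by $\log P$, the integrand tends to 1 if $k\le m$ and to 0 if $k>m$. For $P\ge2$ it is dominated by the integrable function $2+\log(1+\|s_{k,1}\|^2)$. Hence $\gamma_k\mathrel{\dot\le}n\log P$ for $k\le m$, and $\gamma_k\doteq0$ for $k>m$. In particular,

$$
h(Y)\le\sum_{k\le n_A}\gamma_k\mathrel{\dot\le}an\log P.
$$

*Comparing the $\delta_k$.* The pairs $(s_{k,t},e_{k,t})$, $1\le k\le N$, are i.i.d. and independent of $(x_t,y^{t-1},z^{t-1},U,S^{t-1})$. The antennas in slot $t$ may therefore be relabeled freely. Removing $\omega_{1,t}$ from the conditioning in $\delta_{k+1}$ and relabeling shows that $\delta_{k+1}\le\delta_k$.

Moreover, $M<k\le N$ implies $k>m$, and hence $\delta_k\doteq0$. By the chain rule,

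$$
h(Y,Z\mid U)=\sum_{k\le N}\delta_k\doteq\sum_{k\le M}\delta_k\le\frac Ma\sum_{k\le a}\delta_k\le\frac Ma\sum_t h(y_t\mid y^{t-1},z^{t-1},U)\le\frac Ma\,h(Y\mid U).
$$

Listing B's antennas first gives the symmetric statements. ∎
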